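\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,a4wide,url,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ult}{\mathfrak{U}}
\newcommand{\inv}{^{-1}}
\newcommand{\GO}{G_M^{00}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Half-graphs, boxes, and 2-dimensional shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin-Pizarro, Palac\'in and Wolf used model theory to find many squares in
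dense subsets of $G\times G$ that induce few half-graphs, where $G$ is a
finite group. We give a short elementary proof of their theorems. One double
count, comparing half-graphs of two consecutive heights, produces a large box
almost contained in the set, and this reduces each result to a question about
a single subset of $G$. The argument gives explicit bounds, and for squares
the count is polynomial in the density. The non-standard version follows as
well, without stationarity or the stabiliser theorem.
\end{abstract}

\maketitle

\section{Introduction}

Model-theoretic stability has led to strong structure theorems for graphs
\cite{MS14} and for subsets of finite groups \cite{TW19,CPT20}. It is defined
by excluding one configuration. Given a group $G$ and a relation
$S\subseteq G\times G$, the \emph{half-graphs of height $k$} induced by $S$
are the elements of
\[
\HH_k(S)=\{(a_1,b_1,\ldots,a_k,b_k)\in G^{2k} :\
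(a_i,b_l)\in S \iff i\le l\}.
\]
The relation is \emph{$k$-stable} if $\HH_k(S)$ is empty. Martin-Pizarro,
Palac\'in and Wolf \cite{MPPW} call it \emph{almost surely $k$-stable} if
$\HH_k(S)$ is merely negligible, and they show that this weaker condition
forces a dense relation to contain many $2$-dimensional patterns.

The study of such patterns goes back to the corners theorem of Ajtai and
Szemer\'edi \cite{ASz74}. In a non-abelian group there are two kinds of corner
\cite{BMZ97,S13}, and both are contained in the \emph{square}
$\{x,xg\}\times\{y,yg\}$. We write
\[
\Lambda_\Box(S)_g=\{(x,y)\in G^2 :\ \{x,xg\}\times\{y,yg\}\subseteq S\}
\]
for the set of squares of side $g$ in $S$. Our first result is
\cite[Theorem A]{MPPW}, with explicit constants in place of ineffective ones.

\begin{teoA}
Let $k,r\ge1$ be integers, let $0<\delta\le 1$ and $\epsilon>0$, and put
$\theta=(\delta/4)^{10^k}$. Suppose that $G$ is a finite group of exponent at
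most $r$, and that $S\subseteq G\times G$ satisfies $|S|\ge\delta|G|^2$ and
$|\HH_k(S)|\le\theta|G|^{2k}$. Then $G$ has a subgroup $H$ of index at most
$r^{1/(\epsilon\theta)^{2}}$ with
\[
\left|\left\{g\in H :\ |\Lambda_\Box(S)_g|<\theta|G|^2\right\}\right|
<\epsilon|H|.
\]
\end{teoA}

Since $|S|\le|G|^2$, the constant $\eta$ of \cite{MPPW} can be taken equal to
$\theta$. Neither depends on $r$ or $\epsilon$. With no assumption on the
exponent, we obtain at least $\theta|G|^3$ squares in total (Corollary
\ref{C:squares}).

Our second result contains \cite[Theorem B]{MPPW}, which concerns
$3\times2$-grids and $L$-shapes.

\begin{teoB}
For every integer $k\ge1$ and every $0<\delta\le1$ there is $\theta>0$ such
that the following holds. Suppose that $G$ is a finite abelian group of odd
order, and that $S\subseteq G\times G$ satisfies $|S|\ge\delta|G|^2$ and
$|\HH_k(S)|\le\theta|G|^{2k}$. Then at least $\theta|G|^3$ triples $(x,y,g)$
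satisfy
\[
\{x,x+g,x+2g\}\times\{y,y+g,y+2g\}\subseteq S.
\]
If $|G|>1/\theta$, then one of these triples has $g\neq0$.
\end{teoB}

In \cite{MPPW} both theorems are deduced from statements about ultraproducts.
The main one, \cite[Theorem 5.2]{MPPW}, says that every dense element of the
connected component $\GO$ is the side of a positive proportion of squares. We
prove this too, with a uniform bound (Theorem \ref{T:nonstandard}).

The original proofs combine a stationarity principle for almost surely stable
relations with Hrushovski's stabiliser theorem \cite{eH12} and, for Theorem A,
a structure theorem for compact groups of finite exponent. We use none of
these, and we do not reprove stationarity. Our starting point is the
following observation. Given a half-graph of height $j$, let $A$ and $B$ be
the sets of possible replacements for its last two entries. Then every pair in
$A\times B$ that is missing from $S$ yields a half-graph of height $j+1$.
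Hence, at a height where the density of half-graphs drops sharply, some large
box $A\times B$ lies almost entirely in $S$. After this step Theorem A needs
only the spectral theorem for symmetric matrices. Theorem B needs Roth's
theorem, as it does in \cite{MPPW}. This is unavoidable, since for the
$2$-stable relations $S=C\times G$ it \emph{is} Roth's theorem. (Theorem B can
also be derived from hypergraph removal \cite{G07}, a much deeper tool.)

That stable relations contain almost complete boxes is well known from the
regularity lemma of Malliaris and Shelah \cite{MS14}. For relations with few
half-graphs, such boxes are provided by \cite[Proposition 4.13]{MPPW}, by the
perfect regularity lemma of Chernikov and Towsner \cite{CT24}, and by the
regularity lemmas of Terry and Wolf \cite{TW21} and Gir\'on \cite{mG25}. The
simplification here comes from noticing that one box suffices, and that one
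box can be found by a single double count. The one-dimensional Lemmas
\ref{L:popular} and \ref{L:khintchine} are variants of known results, which we
credit where they appear. Both are proved in full.

\medskip
\textbf{Outline of the paper.} The box is constructed in Section \ref{S:box}.
Theorem A is proved in Section \ref{S:squares} and Theorem B in Section
\ref{S:grids}. Section \ref{S:nonstandard} treats non-standard finite groups
and is not needed for either theorem.

\section{Half-graphs and boxes}\label{S:box}

Until Section \ref{S:nonstandard}, the group $G$ is finite and $S$ is a subset
of $G\times G$. We write $\mu(X)=|X|/|G|^n$ for $X\subseteq G^n$, and $\E$ for
a uniform average.

\begin{lemma}\label{L:box}
Let $j\ge 1$ and $\alpha,\beta>0$. If $\mu(\HH_j(S))\ge\alpha$ and
$\mu(\HH_{j+1}(S))\le\beta$, then there are $A,B\subseteq G$ with
\[
\mu(A)\ge\alpha/3,\qquad \mu(B)\ge\alpha/3
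\qquad\text{and}\qquad \mu((A\times B)\setminus S)\le3\beta/\alpha.
\]
\end{lemma}

\begin{proof}
For $w=(a_1,b_1,\ldots,a_j,b_j)$ in $\HH_j(S)$, set
\begin{align*}
A_w&=\{x :\ (a_1,b_1,\ldots,a_{j-1},b_{j-1},x,b_j)\in\HH_j(S)\},\\
B_w&=\{y :\ (a_1,b_1,\ldots,a_{j-1},b_{j-1},a_j,y)\in\HH_j(S)\}.
\end{align*}
If $(x,y)$ lies in $(A_w\times B_w)\setminus S$, then
\[
(a_1,b_1,\ldots,a_{j-1},b_{j-1},\ a_j,y,\ x,b_j)\in\HH_{j+1}(S).
\]
Indeed, each of $a_1,\ldots,a_j$ is related to $y$, and $x$ is related to
$b_j$ but to none of $b_1,\ldots,b_{j-1},y$. All other conditions are
inherited from $w$. The new tuple determines $w$, $x$ and $y$, so
\[
\sum_w\mu((A_w\times B_w)\setminus S)\le
\frac{|\HH_{j+1}(S)|}{|G|^2}\le\beta|G|^{2j}.
\]

Now sort the half-graphs $w$ into classes according to their entries other
than $a_j$. The class of $w$ has $|A_w|$ members, all with the same set $A_w$,
so it contributes exactly $|G|$ to $\sum_w1/\mu(A_w)$. There are at most
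$|G|^{2j-1}$ classes. The same reasoning applies to $B_w$, and therefore
\[
\sum_w\left(\frac1{\mu(A_w)}+\frac1{\mu(B_w)}
+\frac{\mu((A_w\times B_w)\setminus S)}{\beta}\right)\le3|G|^{2j}.
\]
This sum has at least $\alpha|G|^{2j}$ terms, so one of them is at most
$3/\alpha$. Take $A=A_w$ and $B=B_w$ for the corresponding $w$.
\end{proof}

We next choose the height $j$ and make the two sides of the box translates of
each other.

\begin{prop}\label{P:box}
Let $\delta_1,\ldots,\delta_k>0$. If $\mu(S)>\delta_1$ and
$\mu(\HH_k(S))\le\delta_k$, then there are $j<k$, $C\subseteq G$ and $t\in G$
with
\[
\mu(C)\ge\delta_j^2/9\qquad\text{and}\qquad
\mu((C\times tC)\setminus S)\le3\delta_{j+1}/\delta_j.
\]
\end{prop}

\begin{proof}
Note that $\HH_1(S)=S$. Let $j\le k$ be maximal with
$\mu(\HH_j(S))>\delta_j$. Then $j<k$, and Lemma \ref{L:box} applies with
$\alpha=\delta_j$ and $\beta=\delta_{j+1}$. Since
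$\E_{t\in G}\,\mu(A\cap t\inv B)=\mu(A)\mu(B)$, for some $t$ the set
$C=A\cap t\inv B$ has density at least $\delta_j^2/9$. Finally,
$C\times tC\subseteq A\times B$.
\end{proof}

\begin{cor}\label{C:box}
Let $0<\delta\le1$ and $\theta=(\delta/4)^{10^k}$. If $\mu(S)\ge\delta$ and
$\mu(\HH_k(S))\le\theta$, then there are $C\subseteq G$ and $t\in G$ with
\[
\mu(C)^4\ge10\,\theta\qquad\text{and}\qquad
\mu((C\times tC)\setminus S)\le\mu(C)^4/40.
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{P:box} with $\delta_j=(\delta/4)^{10^j}$. We have
$\delta_j<10^{-6}$ and $\delta_j^8\le9^4\mu(C)^4$. Hence
$\theta\le\delta_{j+1}=\delta_j^{10}\le\mu(C)^4/10$ and
$3\delta_{j+1}/\delta_j=3\delta_j^9\le\mu(C)^4/40$.
\end{proof}

\section{Corners and squares}\label{S:squares}

For $C\subseteq G$, put
\[
\phi_C(g)=\mu(\{x :\ x,xg\in C\}).
\]
This function has mean $\mu(C)^2$, and it satisfies
\begin{equation}\label{E:gram}
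\phi_C(x\inv y)=\mu(Cx\inv\cap Cy\inv).
\end{equation}
Fix $g$ and $t$. The pairs $(x,y)$ with $x,xg\in C$ and $y,yg\in tC$ have
density $\phi_C(g)^2$. Such a pair lies in $\Lambda_\Box(S)_g$ unless one of
the four vertices of its square falls in $(C\times tC)\setminus S$. Each
vertex is a bijective function of $(x,y)$, so
\begin{equation}\label{E:count}
\mu(\Lambda_\Box(S)_g)\ge\phi_C(g)^2-4\mu((C\times tC)\setminus S).
\end{equation}
This already gives an effective form of \cite[Corollary 5.5]{MPPW}, valid in
every finite group.

\begin{cor}\label{C:squares}
Under the hypotheses of Corollary \ref{C:box}, we have
$\sum_{g\in G}|\Lambda_\Box(S)_g|\ge\theta|G|^3$.
\end{cor}

\begin{proof}
Take $C$ and $t$ from Corollary \ref{C:box} and average \eqref{E:count} over
$g$. By Cauchy--Schwarz, the result is at least
$\mu(C)^4-\mu(C)^4/10\ge\theta$.
\end{proof}

For Theorem A we need a subgroup on most of which $\phi_C$ is large. This is a
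form of Bogolyubov's lemma. Qualitative non-abelian versions were obtained by
model-theoretic methods in \cite{gC20,CHP23,CP24}. The proof below is an
energy increment in the manner of Green \cite{bG05}, with eigenspaces serving
as representations, as in Gowers \cite{G08}. We first recall a theorem of
Burnside \cite{wB05}, with the usual packing proof.

\begin{lemma}\label{L:burnside}
For $r\ge2$, a group of real orthogonal $d\times d$ matrices of exponent at
most $r$ has at most $r^{d^2}$ elements.
\end{lemma}

\begin{proof}
If $U\ne U'$ lie in the group, then $U\inv U'$ has an eigenvalue $\zeta\ne1$
that is a root of unity of order at most $r$. Thus, in the operator norm,
$\|U-U'\|\ge|\zeta-1|\ge2\sin(\pi/r)\ge4/r$. The open balls of radius $2/r$
about the group elements are therefore disjoint, and they lie in the ball of
radius $1+2/r$ about $0$. Comparing volumes in $\R^{d^2}$ gives the bound
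$(1+r/2)^{d^2}\le r^{d^2}$.
\end{proof}

\begin{lemma}\label{L:popular}
Suppose that $G$ has exponent at most $r$, and let $C\subseteq G$ and
$\tau>0$. There is a subgroup $H$ of index at most $r^{1/\tau^2}$ on which
$\phi_C$ has mean at least $\mu(C)^2$ and variance at most $\tau$.
\end{lemma}

\begin{proof}
We may assume that $r\ge2$. For a subgroup $H$, write
$m(H)=\E_{h\in H}\,\phi_C(h)$, so that $m(H)\le1$ and $m(G)=\mu(C)^2$. Let $H$
be minimal among the subgroups satisfying
\begin{equation}\label{E:index}
[G:H]\le r^{(m(H)-m(G))/\tau^2};
\end{equation}
the group $G$ itself is one of them. The bounds on the index and on the mean
follow from \eqref{E:index}. Suppose that the variance on $H$ exceeds $\tau$.

Consider the matrix $T=(\phi_C(x\inv y)/|H|)_{x,y\in H}$, acting on $\R^H$. By
\eqref{E:gram} it is a Gram matrix, so it is symmetric and positive
semidefinite. It multiplies constant vectors by $m(H)$, and
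\[
\tr T=\mu(C)\le1,\qquad \tr T^2=\E_{h\in H}\,\phi_C(h)^2.
\]
On the orthogonal complement of the constants, the eigenvalues of $T$ are thus
non-negative, their sum is at most $1$, and the sum of their squares is the
variance. Hence the largest of them, say $\lambda$, exceeds $\tau$. Its
eigenspace $V$ in this complement has dimension $d\le1/\lambda<1/\tau$.

The matrix $T$ commutes with left translations, so $H$ acts orthogonally on
$V$. Let $K$ be the kernel of this action. By Lemma \ref{L:burnside}, we have
$[H:K]\le r^{d^2}$. Let $P$ be the orthogonal projection onto the vectors
fixed by $K$. As $K$ is normal in $H$, the $(x,y)$-entry of $P$ is $1/|K|$ if
$x\inv y\in K$ and $0$ otherwise. The range of $P$ contains both the constants
and $V$, and $T$ is positive semidefinite, so
\[
m(K)=\tr(TP)\ge m(H)+\lambda d>m(H)+\tau^2d^2.
\]
Therefore $K$ is a proper subgroup of $H$ that satisfies \eqref{E:index}. This
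contradicts the choice of $H$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $C$ and $t$ from Corollary \ref{C:box}, and $H$ from Lemma
\ref{L:popular} with $\tau=\epsilon\theta$. By Chebyshev's inequality, the
proportion of $g$ in $H$ with $\phi_C(g)<\mu(C)^2/2$ is at most
$4\epsilon\theta/\mu(C)^4<\epsilon$. For every other $g$ in $H$, inequality
\eqref{E:count} gives
\[
\mu(\Lambda_\Box(S)_g)\ge\mu(C)^4/4-\mu(C)^4/10\ge\theta.\qedhere
\]
\end{proof}

\section{Grids and $L$-shapes}\label{S:grids}

We use Roth's theorem \cite{kR53} in its counting form. An explicit version is
given in \cite[Theorem 2.1]{BS19}.

\begin{fact}\label{F:roth}
For every $\gamma\in(0,1]$ there is $\rho(\gamma)\in(0,1]$ with the following
property. If $G$ is a finite abelian group of odd order and $C\subseteq G$ has
density at least $\gamma$, then $x,x+g,x+2g\in C$ for at least
$\rho(\gamma)|G|^2$ pairs $(x,g)$.
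\end{fact}

\begin{proof}[Proof of Theorem B]
Starting from $\delta_1=\delta/2$, define $\rho_j=\rho(\delta_j^2/9)$ and
$\delta_{j+1}=\delta_j\rho_j^2/54$, and set $\theta=\delta_k$. Proposition
\ref{P:box} gives $j<k$, $C$ and $t$ such that $\mu(C)\ge\delta_j^2/9$ and
$(C\times(t+C))\setminus S$ has density at most $\rho_j^2/18$.

Put $\psi(g)=\mu(\{x : x,x+g,x+2g\in C\})$, so that $\E_g\,\psi(g)\ge\rho_j$
by Fact \ref{F:roth}. For fixed $g$, the pairs $(x,y)$ whose grid lies in
$C\times(t+C)$ have density $\psi(g)^2$. Each of the nine points of the grid
is a bijective function of $(x,y)$. Hence the triples $(x,y,g)$ whose grid
lies in $S$ have density at least
\[
\E_g\,\psi(g)^2-9\rho_j^2/18\ge\rho_j^2/2\ge\delta_{j+1}\ge\theta.
\]
At most $|G|^2$ triples have $g=0$, which gives the last assertion.
\end{proof}

\section{Non-standard finite groups and dense elements}\label{S:nonstandard}

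We now work in the setting of \cite[Sections 2 and 3]{MPPW}. Thus
$G=\prod_{n\to\Ult}G_n$ is a non-principal ultraproduct of finite groups, and
$\mu$ is the Loeb measure on each power of $G$. It is translation invariant
and satisfies Fubini's theorem \cite[Section 2]{BT14}. We also use
\emph{saturation}: a countable family of internal sets with the finite
intersection property has non-empty intersection.

Fix a countable tame family of internal sets and a countable rich subset $M$.
By definition, this means that the sets \emph{defined over $M$} form a
countable collection of internal sets, closed under first-order definitions
using the group law, with two further properties.
\begin{enumerate}[(a)]
\item Every non-empty set defined over $M$ has a point with coordinates in
$M$.
\item If $Z$ is defined over $M$ and $q$ is rational, then some set defined
over $M$ lies between $\{y:\mu(Z_y)>q\}$ and $\{y:\mu(Z_y)\ge q\}$, where
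$Z_y$ is the fibre of $Z$ over $y$.
\end{enumerate}
Every open subset of $\R^m$ is a countable union of open boxes, so (b) implies
the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Let $Z^1,\ldots,Z^m$ be defined over $M$. The set of $y$ at which
$(\mu(Z^1_y),\ldots,\mu(Z^m_y))$ satisfies a given open (respectively, closed)
condition is a countable union (respectively, intersection) of sets defined
over $M$.
\end{enumerate}

An element is \emph{dense over $M$} if it lies in no null set defined over
$M$. A subgroup has \emph{bounded index} if, for every internal set containing
it, finitely many translates of that set cover $G$. The \emph{connected
component} $\GO$ is the smallest subgroup of bounded index that is an
intersection of sets defined over $M$. The function $\phi_C$ is defined as
before for internal $C$, and \eqref{E:gram} and \eqref{E:count} remain valid.

The next lemma replaces Lemma \ref{L:popular}. Its statement is a known
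consequence of the stabiliser theorem \cite[Theorem 3.5]{eH12}. Our direct
proof uses the almost-periodicity of convolutions (compare \cite{CS10,CP24})
and the classical Cauchy--Schwarz argument for Khintchine's recurrence theorem.

\begin{lemma}\label{L:khintchine}
If $C\subseteq G$ is defined over $M$ and $g\in\GO$ is dense over $M$, then
$\phi_C(g)\ge\mu(C)^2$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_C$, and let $f_h\in L^2(\mu)$ be the indicator function of
$Ch\inv$. Put $\phi_h(y)=\phi(h\inv y)$, which equals $\langle f_h,f_y\rangle$
by \eqref{E:gram}. Then $D(h,h')=\|\phi_h-\phi_{h'}\|_2$ is a left-invariant
pseudometric on $G$, so $\Gamma=\{h : D(1,h)=0\}$ is a subgroup.

\begin{claim*}
The subgroup $\Gamma$ contains $\GO$.
\end{claim*}

\begin{proof}[Proof of Claim]
By Fubini's theorem, $D(1,h)^2=2F(1)-2F(h)$, where
\[
F(h)=\langle\phi,\phi_h\rangle
=\mu(\{(x,x',y) :\ x,\ xy,\ x',\ x'h\inv y\in C\}).
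\]
By (c), both $\Gamma$ and the closed balls about $1$ are countable
intersections of sets defined over $M$. By saturation, every internal set
containing $\Gamma$ then contains a ball of positive radius about $1$. So it
suffices to show that $D$ is totally bounded. Any sequence $(h_i)$ has a
subsequence along which $f_{h_i}$ converges weakly. Along this subsequence the
functions $\phi_{h_i}$ converge pointwise, and hence in $L^2(\mu)$ by
dominated convergence. Thus every sequence has a $D$-Cauchy subsequence, as
required.
\end{proof}

By the Claim and (c), the set $W=\{y\in\Gamma : \phi(y)=\phi(g)\}$ contains
$g$ and is a countable intersection of sets defined over $M$. It cannot be
covered by countably many internal null sets. Otherwise, by saturation, some
finite subintersection would be null, contrary to the density of $g$.

For $h$ in $\Gamma$, the set $\{y : \phi(h\inv y)\ne\phi(y)\}$ is null, and by
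(c) it is a countable union of internal sets. We can therefore choose
$h_1,h_2,\ldots$ in $W$ successively so that
\[
\langle f_{h_i},f_{h_l}\rangle=\phi(h_i\inv h_l)=\phi(h_l)=\phi(g)
\qquad\text{for all } i<l.
\]
Each $f_{h_i}$ has integral $\mu(C)$, so Cauchy--Schwarz gives
\[
\mu(C)^2\le\Big\|\frac1n\sum_{i=1}^nf_{h_i}\Big\|_2^2\le\frac1n+\phi(g)
\]
for every $n$. Let $n\to\infty$.
\end{proof}

\begin{theorem}\label{T:nonstandard}
Let $0<\delta<1$ and $\theta=(\delta/4)^{10^k}$. Suppose that
$S\subseteq G\times G$ is defined over $M$, with $\mu(S)>\delta$ and
$\mu(\HH_k(S))<\theta$. Then $\mu(\Lambda_\Box(S)_g)>\theta$ for every $g$ in
$\GO$ that is dense over $M$.
\end{theorem}

The case $\mu(\HH_k(S))=0$, with $\delta=\mu(S)/2$, gives
\cite[Theorem 5.2]{MPPW}.

\begin{proof}
Corollary \ref{C:box} applies in $G_n$ for $\Ult$-almost all $n$, and we may
assume that the same height $j$ is used in each case. Passing to the
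ultraproduct, we obtain $w\in G^{2j}$ and $t\in G$ such that
$C=A_w\cap t\inv B_w$ satisfies the conclusion of that corollary. In
particular,
\[
\mu(C)^4>2\theta\qquad\text{and}\qquad
\mu((C\times tC)\setminus S)<\mu(C)^4/8.
\]
The sets $C$ and $(C\times tC)\setminus S$ are the fibres over $(w,t)$ of sets
defined over $M$, and these two inequalities form an open condition. By (c)
and (a), they hold for some $(w,t)$ with coordinates in $M$. For this choice
$C$ is defined over $M$, so \eqref{E:count} and Lemma \ref{L:khintchine} give
\[
\mu(\Lambda_\Box(S)_g)\ge\mu(C)^4-\mu(C)^4/2>\theta.\qedhere
\]
\end{proof}

\begin{remark}
The non-standard form of Theorem B, \cite[Theorem 6.3]{MPPW}, follows from the
same box. Its hypotheses are that $\mu(S)>0=\mu(\HH_k(S))$ and that $G$ is
suitable. The latter includes the condition that, whenever $\mu(C)>0$, the
pairs $(x,x')\in C^2$ with $xx'=z^2$ for some $z\in C$ have positive measure.

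Choose $j$ with $\mu(\HH_j(S))>0=\mu(\HH_{j+1}(S))$. Apply Lemma \ref{L:box}
in $G_n$ with $\alpha$ fixed and $\beta$ tending to $0$ along $\Ult$, and
translate as in Proposition \ref{P:box}. This gives $C$ and $t$ with
$\mu(C)>0$ and $(C\times tC)\setminus S$ null. Put
$\psi(h)=\mu(\{x : x,xh,hxh\in C\})$. A pair $(x,x')$ as above equals
$(x,hxh)$ for $h=x\inv z$, so $\int\psi\,\mathrm{d}\mu>0$. Counting as in
Section \ref{S:grids}, the triples $(x,y,h)$ with
$\{x,xh,hxh\}\times\{y,yh\}\subseteq S$ have measure at least
$\int\psi^2\,\mathrm{d}\mu>0$.
\end{remark}

\end{document}
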